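\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\PPSZ}{\mathsf{PPSZ}}
\newcommand{\BoundedSAT}{\mathsf{BoundedSAT}}
\newcommand{\Merge}{\mathsf{Merge}}
\newcommand{\MergeCount}{\mathsf{MergeCount}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}

\title{Approximate Counting meets PPSZ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether a $k$-CNF formula has a solution and estimating how many solutions it has are two basic tasks on the same input. Their known running times have remained exponentially far apart. For $k=3$, the PPSZ algorithm decides satisfiability in time $O(1.3071^n)$, while the best bound for approximate counting has been $O(\varepsilon^{-2}1.5143^n)$.

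We show that, for every $k\ge 3$, approximate counting can be done with the exponent of PPSZ. In particular, \#3-SAT can be approximated within a factor $1+\varepsilon$ in time $O(\varepsilon^{-2}1.3071^n)$, and \#4-SAT in time $O(\varepsilon^{-2}1.4690^n)$. We view the solutions as a data stream and build a distinct-elements sketch for this stream directly from the formula. We first show that independent runs of PPSZ reach every cluster of solutions, so that $T$ solutions can be listed in the time of PPSZ \emph{plus} $T\cdot\poly(n)$. This suffices for $k\ge4$. For $k=3$ we also hash with XORs of length two, which preserve the width of the clauses, and we prove an entropy inequality showing that this weak hash is good enough.
\end{abstract}

\section{Introduction}

\emph{Satisfiability} and \emph{model counting} are central problems in the study of exponential-time algorithms. In both, the input is a formula $\varphi$ over $n$ Boolean variables whose clauses have at most $k$ literals. The first asks whether $\varphi$ has a solution. The second asks for the number of solutions, which we wish to know within a factor $1+\varepsilon$.

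Up to polynomial-time reductions, these two problems are equally hard, by Stockmeyer's hashing argument~\cite{Sto83}. That argument adds long XOR constraints to the formula. Encoding them requires wider clauses or many new variables, and both change the base of an exponential running time. This leaves a natural question: \emph{for a fixed $k$, can we count approximately within the time bounds known for deciding?}

Our approach resembles that of Pavan, Vinodchandran, Bhattacharyya, and Meel~\cite{PVBM21}. They treat a formula as a compressed description of the stream of its solutions, and they obtain a model counter by constructing a sketch for the number of distinct elements ($F_0$) of that stream. They also consider streams in which one item stands for a whole set. Their cost measure for CNF formulas is the number of NP oracle calls. We construct the sketch without an oracle and measure its full exponential cost. We begin by reviewing what is known about the two problems.

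\subsection*{Deciding $k$-SAT}

Paturi, Pudl\'ak, and Zane~\cite{PPZ99} analyzed the algorithm that sets the variables in random order and guesses each value unless a unit clause dictates it. Paturi, Pudl\'ak, Saks, and Zane~\cite{PPSZ05} strengthened the inference rule. The resulting algorithm, PPSZ, finds a unique solution in time $2^{(p_k+o(1))n}$, where
\begin{equation}\label{eq:pk}
p_k=1-\sum_{j\ge1}\frac{1}{j\,(j(k-1)+1)},\qquad p_3=2\ln2-1=0.38629\ldots,\qquad p_4=0.55481\ldots
\end{equation}
They proved the same bound for arbitrary formulas when $k\ge5$. Hertli~\cite{Her14} did so for $k=3,4$, and Scheder and Steinberger~\cite{SS17} simplified his proof. The refinements in~\cite{HKZZ19,Sch21} lower the base slightly, by less than $10^{-4}$ for $k=3$.

\subsection*{Approximate Counting for $k$-SAT}

Thurley~\cite{Thu12} gave an algorithm that lists solutions up to a threshold and, if the threshold is exceeded, estimates their number by uniform sampling. The listing step calls a satisfiability algorithm for each new solution. With PPSZ, the total time is $\varepsilon^{-2}2^{n/(2-p_k)+o(n)}$. Schmitt and Wanka~\cite{SW13} improved this by exploiting independent subformulas. Theirs are the best bounds for $k\geq3$ that we know of. More recently, Clinch, Gaspers, Mackenzie, and Wang~\cite{CGMW26} gave a general method for turning search-tree bounds into exponential-time approximate counters.

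A second line of work uses XORs of large constant length. Building on the isolation lemma of Calabro, Impagliazzo, Kabanets, and Paturi~\cite{CIKP08}, Dell and Lapinskas~\cite{DL21} showed that the exponents of approximate counting and of decision have the same limit as $k\to\infty$. Their reduction increases the width, so it does not answer the question for a fixed $k$.

\subsection*{The Road to a Common Bound}

Consider the Bucketing sketch of Gibbons and Tirthapura~\cite{GT01}, which is identified in~\cite{PVBM21} with the hashing-based counter of~\cite{Sto83,CMV13}. It stores the solutions in one cell of a hash function. When the bucket overflows, it halves the cell. At the end, it multiplies the size of the bucket by the number of cells. There are two obstacles to building this sketch in the time of one PPSZ search.

The first is the cost of filling the bucket. If every solution needs its own search, the size of the bucket multiplies the running time. We show that it can be made additive. Join two solutions when their Hamming distance is at most a constant $d$, and call the connected components \emph{clusters}. A single solution is a succinct description of its cluster, because local search recovers the rest. We prove that one run of PPSZ lands in \emph{any prescribed} cluster with probability about $2^{-p_kn}$ or more. One batch of about $2^{p_kn}$ runs is therefore a stream of clusters whose union is the entire solution set. We can then afford a bucket of exponential size $2^{p_kn}$. For $k\ge4$ this exceeds $2^{n/2}$, and an overflow means that uniform sampling is fast enough.

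The second obstacle arises for $k=3$, where we must hash while staying within 3-CNF. We use constraints $x_u\oplus x_v=b$, each of which merges two variables into one. Such a hash is far from pairwise independent. Roughly speaking, each constraint multiplies the number of repetitions needed by $2^{1-H(x_u\oplus x_v)}$, where $x$ is a uniform solution and $H$ is entropy. Each constraint also removes a variable, which divides the cost of a repetition by $2^{p_3}$. We prove that whenever the bucket overflows, the saving exceeds the loss.

\subsection*{Our Contributions}

Fix $k\ge3$ and any $\eta>0$.
\begin{enumerate}
\item We list $T$ solutions of a $k$-CNF formula, or all of them if there are fewer, in time $O(2^{(p_k+\eta)n})+T\cdot\poly(n)$ (Proposition~\ref{prop:bounded}).
\item For $k\ge4$, we approximate the number of solutions in time $O(2^{(p_k+\eta)n})+\varepsilon^{-1}2^{n/2}\poly(n)$ (Theorem~\ref{thm:wide}).
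\item For $k=3$, we approximate it in time $O(\varepsilon^{-2}2^{(p_3+\eta)n})$ (Theorem~\ref{thm:three}).
\end{enumerate}
The bases of the exponentials compare as follows.
\begin{center}
\begin{tabular}{c|ccc|c}
 & Thurley~\cite{Thu12} & Schmitt--Wanka~\cite{SW13} & This paper & PPSZ (decision)\\ \hline
$k=3$ & 1.5366 & 1.5143 & \textbf{1.3071} & 1.3071\\
$k=4$ & 1.6155 & 1.6082 & \textbf{1.4690} & 1.4690
\end{tabular}
\end{center}
Our algorithms are randomized and use exponential space. They attain the exponent $p_k$; we do not claim the small further gains of~\cite{HKZZ19,Sch21}.

\subsection*{Organization}

Section~\ref{sec:notation} fixes notation and recalls three standard inequalities. Section~\ref{sec:clusters} gives the listing algorithm and settles the case $k\ge4$. Section~\ref{sec:three} treats $k=3$. Section~\ref{sec:conclusion} discusses open questions.

\section{Notation}\label{sec:notation}

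\subsubsection*{Formulas and Estimates}
A $k$-CNF formula comes with a set of variables, not all of which need occur in it. Each clause has at most $k$ literals. We discard tautological and repeated clauses, so a formula over $n$ variables has size $\poly(n)$. We write $\Sol(\varphi)$ for the set of solutions and $\varphi|_\sigma$ for the restriction by a partial assignment $\sigma$. The parameters $k$, $d$, and $\eta$ are constants, and $\poly(n)$ may depend on them. Logarithms are to base two.

For $\varepsilon\in(0,1]$ and $\delta\in(0,1/2)$, an \emph{$(\varepsilon,\delta)$-estimate} of $S$ lies in $[S/(1+\varepsilon),(1+\varepsilon)S]$ with probability at least $1-\delta$. It is enough to achieve error at most $\varepsilon S/2$ with probability $3/4$ and to take the median of $O(\log(1/\delta))$ runs.

\subsubsection*{The PPSZ Exponent}
For $t\in[0,1]$ define
\[
f_0(t)=0,\qquad f_{j+1}(t)=\bigl(t+(1-t)f_j(t)\bigr)^{k-1},\qquad p_{k,d}=1-\int_0^1f_d(t)\,dt .
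\]
As $d\to\infty$, the numbers $p_{k,d}$ decrease to the constant $p_k$ of~\eqref{eq:pk}, as shown in~\cite{PPSZ05}. In particular, $p_{k,d}>0.386$ for all $k\ge3$.

\subsubsection*{Entropy and Standard Inequalities}
We write $H$ for Shannon entropy and $I$ for mutual information. A bit whose two values have probabilities $(1\pm\theta)/2$ has \emph{bias} $\theta\in[0,1]$. Its entropy is $1-D(\theta)$, where
\begin{equation}\label{eq:series}
D(\theta)=\sum_{j\ge1}c_j\theta^{2j},\qquad c_j=\frac1{2j(2j-1)\ln2}.
\end{equation}
The XOR of two independent bits with biases $\theta$ and $\theta'$ has bias $\theta\theta'$. We use the following facts.
\begin{description}
\item[Harris~\cite{Har60}.] If two events are both increasing, or both decreasing, in a family of independent real random variables, then the probability of their intersection is at least the product of their probabilities.
\item[Pinsker.] The $\ell_1$ distance between the joint law of $(X,Y)$ and the product of its marginals is at most $\sqrt{2I(X;Y)}$.
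\item[von Bahr--Esseen~\cite{BE65}.] If $\Delta_1,\dots,\Delta_M$ are martingale differences and $0\le\lambda\le1$, then $\E|\sum_i\Delta_i|^{1+\lambda}\le2\sum_i\E|\Delta_i|^{1+\lambda}$.
\end{description}

\section{From Streams of Clusters to Counting}\label{sec:clusters}

Fix $k\ge3$ and $d\ge1$. Two solutions of $\varphi$ are \emph{adjacent} if they differ in at most $d$ variables. A \emph{cluster} is a connected component of $\Sol(\varphi)$ under adjacency.

A variable $v$ is \emph{forced} to $b$ in a formula if some set of at most $k^d$ of its clauses implies $x_v=b$. This can be tested in polynomial time. One run of $\PPSZ_d(\varphi)$ starts from the empty assignment $\sigma$ and repeats the following step $n$ times. It picks a uniformly random unassigned variable $v$. If $v$ is forced in $\varphi|_\sigma$, it gives $v$ the forced value, breaking a tie arbitrarily. Otherwise, it gives $v$ a uniformly random value. The run outputs the final assignment.

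\subsection{A Recipe for Listing Solutions}

As in~\cite{PVBM21}, we regard each item of a stream as a description of a set, and we sketch the union of these sets. Here an item is an output of $\PPSZ_d$, and it describes its cluster. The next lemma shows that a short stream covers every solution. We prove it in Section~\ref{sec:hitting}.

\begin{lemma}\label{lem:hit}
For every $k$-CNF formula $\varphi$ over $n$ variables and every cluster $C$ of $\varphi$,
\[\Pr[\PPSZ_d(\varphi)\in C]\ge2^{-p_{k,d}\,n}.\]
\end{lemma}

The subroutine that fills the bucket is traditionally called $\BoundedSAT$~\cite{CMV13,PVBM21}. Algorithm~\ref{alg:bounded} implements it at a cost that is additive in the size of the bucket.

\begin{algorithm}[ht]
\caption{$\BoundedSAT(\varphi,T,\beta)$}\label{alg:bounded}
\begin{algorithmic}[1]
\State $B\gets\emptyset$
\For{$\lceil2^{p_{k,d}n}(n+\ln(1/\beta))\rceil$ rounds}
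  \State $\alpha\gets\PPSZ_d(\varphi)$
  \If{$\alpha\in\Sol(\varphi)\setminus B$}
    \State add the cluster of $\alpha$ to $B$ by breadth-first search, returning $B$ as soon as $|B|=T+1$
  \EndIf
\EndFor
\State \Return $B$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:bounded}
Given a $k$-CNF formula $\varphi$ over $n$ variables, an integer $T\geq1$, and $\beta\in(0,1/2)$, $\BoundedSAT$ returns a set $B\subseteq\Sol(\varphi)$. With probability at least $1-\beta$, we have $|B|=\min(T+1,|\Sol(\varphi)|)$. The running time is
\[\bigl(2^{p_{k,d}n}\log(1/\beta)+|B|\bigr)\cdot\poly(n).\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hit}, the probability that all rounds miss a given cluster is at most $e^{-n}\beta$. There are at most $2^n$ clusters, so with probability at least $1-\beta$ none is missed. In that case the algorithm either lists all solutions or stops at $T+1$ of them. We keep $B$ in a trie. Each member of $B$ is expanded once, and an expansion tests $O(n^d)$ assignments.
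\end{proof}

\subsection{Sampling-based Algorithm for $k\ge4$}

We now insert Proposition~\ref{prop:bounded} into Thurley's scheme of listing or sampling~\cite{Thu12}.

\begin{theorem}\label{thm:wide}
Fix $k\ge4$ and $\eta>0$. Given a $k$-CNF formula $\varphi$ over $n$ variables, an $(\varepsilon,\delta)$-estimate of $|\Sol(\varphi)|$ can be computed in time
\[O\Bigl(\bigl(2^{(p_k+\eta)n}+\varepsilon^{-1}2^{n/2}\poly(n)\bigr)\log(1/\delta)\Bigr).\]
Since $p_k>1/2$, this is $O(\varepsilon^{-1}2^{(p_k+\eta)n}\log(1/\delta))$.
\end{theorem}

\begin{proof}
Choose $d$ with $p_{k,d}\le p_k+\eta/2$. Let $S=|\Sol(\varphi)|$ and $T=\lceil2^{n/2}/\varepsilon\rceil$, and compute $B=\BoundedSAT(\varphi,T,1/8)$. If $|B|\le T$, return $|B|$, which equals $S$ unless the call erred.

Otherwise $S>T$. Draw $M=\lceil32\cdot2^n/(\varepsilon^2T)\rceil=O(2^{n/2}/\varepsilon)$ uniform assignments, and return $2^n$ times the fraction that satisfy $\varphi$. This has mean $S$ and variance at most $2^nS/M\le\varepsilon^2S^2/32$. By Chebyshev's inequality, its error exceeds $\varepsilon S/2$ with probability at most $1/8$. The total failure probability is at most $1/4$.
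\end{proof}

\subsection{Reaching Every Cluster}\label{sec:hitting}

The proof of Lemma~\ref{lem:hit} follows the analysis of Hertli~\cite{Her14}, in the form given by Scheder and Steinberger~\cite{SS17}. The new point is that their argument can be run inside a single cluster: the critical clause trees of~\cite{PPSZ05} only inspect assignments close to the target solution. We give all details, starting with that local statement.

\begin{lemma}[after~\cite{PPSZ05}]\label{lem:tree}
Let $\alpha$ be a solution of a $k$-CNF formula $\psi$, and let $v$ be a variable. Suppose that every solution within distance $d$ of $\alpha$ agrees with $\alpha$ on $v$. Let $R$ contain each variable other than $v$ independently with probability $t$. There is an event $\mathcal E$, increasing in $R$ and of probability at least $f_d(t)$, on which $v$ is forced once the variables of $R$ are set according to $\alpha$.
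\end{lemma}

\begin{proof}
Let $U$ be a set of at most $d$ variables that contains $v$. Flipping $\alpha$ on $U$ does not give a solution, so the flipped assignment falsifies some clause $K_U$. Since $\alpha$ satisfies $K_U$, this clause contains a variable of $U$. Hence the set $N(U)$ of its variables outside $U$ has size at most $k-1$. Any assignment that satisfies $K_U$ and differs from $\alpha$ on all of $U$ must also differ from $\alpha$ on a variable of $N(U)$.

Let $\mathcal E(U)$ be the empty event if $|U|=d+1$. For $|U|\le d$ put
\[\mathcal E(U)=\bigcap_{u\in N(U)}\bigl(\{u\in R\}\cup\mathcal E(U\cup\{u\})\bigr).\]
This event is increasing in $R$ and depends only on variables outside $U$. So the term for $u$ has probability $t+(1-t)\Pr[\mathcal E(U\cup\{u\})]$. Harris's inequality and downward induction on $|U|$ give $\Pr[\mathcal E(U)]\ge f_{d+1-|U|}(t)$.

The same induction shows the following. On $\mathcal E(U)$, no assignment that agrees with $\alpha$ on $R$ and differs from $\alpha$ on all of $U$ satisfies all clauses used in the definition of $\mathcal E(U)$. Take $\mathcal E=\mathcal E(\{v\})$. Its definition uses at most $\sum_{j<d}(k-1)^j\le k^d$ clauses.
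\end{proof}

Now fix a cluster $C$. For a partial assignment $\sigma$, let $C_\sigma$ consist of the members of $C$ that extend $\sigma$. A literal $(v,b)$ is \emph{available} if $v$ is unassigned and some member of $C_\sigma$ gives it the value $b$. An unassigned variable is \emph{liquid} if both of its literals are available, and \emph{frozen} if only one is.

Let $Q$ be the process that starts from the empty assignment and, $n$ times, adds a uniformly random available literal. It always ends in $C$. It is used only in the analysis.

\begin{lemma}\label{lem:frozen}
Suppose that $Q$ has reached $\sigma$ and that $v$ is frozen at $\sigma$. The conditional probability that $v$ is not forced at the moment when $Q$ assigns it is at most $p_{k,d}$.
\end{lemma}

\begin{proof}
We generate the rest of $Q$ as follows. Give each literal $(u,b)$ of an unassigned variable an independent uniform time $\tau_{u,b}\in[0,1]$. Scan the literals in order of time, and add a literal if it is available when scanned. An unavailable literal never becomes available. So at every stage all available literals are still unscanned, and the next one added is uniform among them, as required.

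For $\alpha\in C_\sigma$, let $\mathcal W_\alpha$ be the event that the process ends in $\alpha$. We claim that $\mathcal W_\alpha$ holds if and only if
\begin{equation}\label{eq:winner}
\min_{u:\,\alpha_u\ne\alpha'_u}\tau_{u,\alpha_u}<\min_{u:\,\alpha_u\ne\alpha'_u}\tau_{u,\alpha'_u}
\qquad\text{for all }\alpha'\in C_\sigma\setminus\{\alpha\}.
\end{equation}
Suppose that the process ends in $\alpha$, and consider the first literal scanned on a variable where $\alpha$ and $\alpha'$ differ. Just before it is scanned, both $\alpha$ and $\alpha'$ extend the current assignment. The literal is therefore added, so it belongs to $\alpha$. This proves~\eqref{eq:winner}. At most one $\alpha$ can satisfy~\eqref{eq:winner}, which gives the converse.

Fix $\alpha\in C_\sigma$. By~\eqref{eq:winner}, $\mathcal W_\alpha$ is decreasing in the times $\tau_{u,\alpha_u}$. It does not depend on the two times of $v$, since all members of $C_\sigma$ agree on $v$. Condition on $\tau_{v,\alpha_v}=t$. On $\mathcal W_\alpha$, the variables assigned after $\sigma$ and before $v$ are exactly those of
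\[R=\{u\ne v:\tau_{u,\alpha_u}<t\},\]
and they receive their values from $\alpha$.

Every solution that extends $\sigma$ and is within distance $d$ of $\alpha$ lies in $C_\sigma$, because $C$ is a cluster. Such a solution agrees with $\alpha$ on $v$. Hence Lemma~\ref{lem:tree} applies to $\varphi|_\sigma$. Its event $\mathcal E$ is decreasing in the times $\tau_{u,\alpha_u}$ and does not involve the other times. Conditioning on those other times, applying Harris's inequality, and averaging gives
\[\Pr[\mathcal W_\alpha\cap\mathcal E\mid\tau_{v,\alpha_v}=t]\ge\Pr[\mathcal W_\alpha]\,f_d(t).\]
Integrate over $t$ and sum over $\alpha$. The variable $v$ is forced with probability at least $\int_0^1f_d=1-p_{k,d}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Write $p=p_{k,d}$. Consider a sequence $s$ of $n$ literals that $Q$ can produce. Suppose that before step $i$ there are $r_i$ unassigned variables, of which a fraction $y_i$ are liquid. Then $Q$ produces $s$ with probability $Q(s)=\prod_i1/(r_i(1+y_i))$.

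Let $G(s)$ be the number of steps whose variable is not forced. Since $s$ ends in a solution, every forced value agrees with $s$. So $\PPSZ_d$ produces $s$ with probability $P(s)=2^{-G(s)}\prod_i1/r_i$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\log\Pr[\PPSZ_d(\varphi)\in C]\ \ge\ \log\E_Q\frac{P(s)}{Q(s)}\ \ge\ \E_Q\sum_i\log(1+y_i)-\E_QG .
\end{equation}

Let $L$ be the number of steps that assign a liquid variable. Then $\E_QL=\E_Q\sum_i2y_i/(1+y_i)$. A frozen variable stays frozen until it is assigned. For each variable, apply Lemma~\ref{lem:frozen} at the first moment when it is frozen, if there is such a moment. It follows that the expected number of steps whose variable is frozen but not forced is at most $p\,(n-\E_QL)$. Thus
\[\E_QG\le pn+(1-p)\,\E_QL.\]
Finally, $\ln(1+y)\ge y/(1+y)$ and $2(1-p)<1.23<\log e$. Hence $\log(1+y)\ge(1-p)\cdot2y/(1+y)$ for all $y\in[0,1]$, and the right side of~\eqref{eq:jensen} is at least $-pn$.
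\end{proof}

\section{From Hashing to Merging: 3-CNF Formulas}\label{sec:three}

For $k=3$ we have $p_3<1/2$, and an overflow of the bucket no longer makes uniform sampling fast enough. We must move to higher levels of the Bucketing sketch. Short XORs have long been used in practical counters~\cite{GHSS07}; we use XORs of length two.

Let $\psi$ be a 3-CNF formula over $r\ge2$ variables. The operation $\Merge(\psi)$ picks a uniformly random pair of distinct variables $u,v$ and a uniform bit $b$, and substitutes $x_u\oplus b$ for $x_v$. The result is a 3-CNF formula over $r-1$ variables. Its solutions correspond bijectively to the solutions of $\psi$ with $x_u\oplus x_v=b$. Throughout this section,
\[\rho=0.386<p_3,\qquad\lambda=10^{-4}.\]

\subsection{Merge-based Algorithm}

The following proposition takes the place of pairwise independence. We prove it in Section~\ref{sec:merge}.

\begin{proposition}\label{prop:merge}
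There is an absolute integer constant $r_0\ge2$ with the following property. Let $\psi$ be a 3-CNF formula over $r$ variables with more than $2^{\rho r+r_0}$ solutions, and let
\[Z=\frac{2\,|\Sol(\Merge(\psi))|}{|\Sol(\psi)|}.\]
Then $0\le Z\le2$, $\ \E Z=1$, and $\E Z^{1+\lambda}\le2^{\rho\lambda}$.
\end{proposition}

Algorithm~\ref{alg:merge} is a branching form of Bucketing. Deeper cells have fewer variables and are cheaper to list, so it can afford to examine more of them. With $r$ variables left, the bucket has size $T_r=2^{\lceil\rho r\rceil+r_0}$. At level $m$, at most $N_m=2^{\lceil\rho m\rceil}$ cells are examined. Note that $N_{m+1}/N_m\in\{1,2\}$, and that the bucket cannot overflow once $r\le r_0$.

\begin{algorithm}[ht]
\caption{$\MergeCount(\psi,m)$, where $\psi$ has $n-m$ variables}\label{alg:merge}
\begin{algorithmic}[1]
\State $c\gets|\BoundedSAT(\psi,T_{n-m},\beta)|$
\If{$c\le T_{n-m}$}
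  \State \Return $c$
\EndIf
\For{$j=1,\dots,N_{m+1}/N_m$}
  \State $Y_j\gets\MergeCount(\Merge(\psi),m+1)$, with fresh randomness
\EndFor
\State \Return twice the average of the $Y_j$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:coarse}
Let $\varphi$ be a 3-CNF formula over $n\ge2$ variables with $S$ solutions. Set $K=(16n^3)^{1/\lambda}$ and $\beta=1/(8K(n+1)2^n)$. With probability at least $3/4$, the average $\overline Y$ of $K$ independent runs of $\MergeCount(\varphi,0)$ satisfies $|\overline Y-S|\le S/n$. The total time is $2^{p_{3,d}n}\poly(n)$.
\end{lemma}

\begin{proof}
The runs form $K$ recursion trees. Each tree has at most $N_m$ nodes at level $m$. By Proposition~\ref{prop:bounded} and $\rho\le p_{3,d}$, each such node costs $2^{p_{3,d}(n-m)}\poly(n)$. Since $N_m\le2^{\rho m+1}$ and $K=\poly(n)$, the time bound follows. There are at most $K(n+1)2^n$ calls to $\BoundedSAT$, so with probability at least $7/8$ none errs. It remains to show that the process with error-free calls fails with probability at most $1/8$. We may assume $S>0$.

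Give a node $a$ at level $m$, with formula $\psi_a$, the weight
\[w_a=2^m\,|\Sol(\psi_a)|/N_m .\]
A root has weight $S$, and a run returns the total weight of its leaves. If $a$ is an internal node, then $\psi_a$ satisfies the hypothesis of Proposition~\ref{prop:merge}. It has $g=N_{m+1}/N_m$ children, with weights $w_aZ_1/g,\dots,w_aZ_g/g$, where each $Z_j$ is distributed as in the proposition. This has two consequences.

First, let $\Delta_a$ be the total weight of the children of $a$ minus $w_a$. Given $\psi_a$, it has mean zero, and $|\Delta_a|\le w_a$. Expanding the internal nodes one at a time exhibits $K(\overline Y-S)=\sum_a\Delta_a$ as a sum of a bounded number of martingale differences.

Second, given $\psi_a$, the sum of $w_c^{1+\lambda}$ over the children $c$ of $a$ has expectation at most $g^{-\lambda}2^{\rho\lambda}w_a^{1+\lambda}$. By induction on $m$, in each tree,
\[\E\sum_{a\text{ at level }m}w_a^{1+\lambda}\ \le\ N_m^{-\lambda}\,2^{\rho\lambda m}\,S^{1+\lambda}\ \le\ S^{1+\lambda}.\]

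As in the study of branching random walks~\cite{Big92}, we now apply the von Bahr--Esseen inequality. Internal nodes occupy at most $n$ levels, so
\[\E|\overline Y-S|^{1+\lambda}\le K^{-1-\lambda}\cdot2Kn\,S^{1+\lambda}=2nK^{-\lambda}S^{1+\lambda}.\]
By Markov's inequality, $\Pr[|\overline Y-S|>S/n]\le2n^3K^{-\lambda}=1/8$.
\end{proof}

A standard use of self-reducibility~\cite{Knu75,JVV86} now gives arbitrary accuracy.

\begin{theorem}\label{thm:three}
Fix $\eta>0$. Given a 3-CNF formula $\varphi$ over $n$ variables, an $(\varepsilon,\delta)$-estimate of $|\Sol(\varphi)|$ can be computed in time $O(\varepsilon^{-2}2^{(p_3+\eta)n}\log(1/\delta))$.
\end{theorem}

\begin{proof}
Assume $n\ge2$, and choose $d$ with $p_{3,d}\le p_3+\eta/2$. For each assignment $\sigma$ to an initial segment of the variables, let $S_\sigma$ be the number of solutions that extend $\sigma$. This is the number of solutions of a 3-CNF formula over the same $n$ variables, obtained by adding unit clauses. Let $\widehat S_\sigma$ be the median of $O(n)$ runs of the estimator of Lemma~\ref{lem:coarse} on that formula. With probability at least $7/8$, all of these fewer than $2^{n+1}$ estimates have relative error at most $1/n$. We condition on a table of estimates with this property. The algorithm computes an entry only when it is first needed, and then stores it.

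If the estimate for the empty assignment is zero, return zero. Otherwise, start from the empty assignment and repeatedly extend $\sigma$ by the bit $b$ with probability $\widehat S_{\sigma b}/(\widehat S_{\sigma0}+\widehat S_{\sigma1})$. This walk always ends in a solution. The probability $\pi(x)$ of ending in a given solution $x$ is within a factor $((n+1)/(n-1))^n\le9$ of $1/S$, where $S=|\Sol(\varphi)|$, and the walk computes $\pi(x)$ as it goes.

The random variable $1/\pi(x)$ therefore has mean $S$ and is at most $9S$. Its variance is at most $9S^2$. By Chebyshev's inequality, the average over $\lceil288/\varepsilon^2\rceil$ walks has error at most $\varepsilon S/2$ with probability at least $7/8$. Each walk reads $2n$ table entries, which gives the time bound.
\end{proof}

\subsection{Analysis of a Single Merge}\label{sec:merge}

We must show that if a 3-CNF formula has many solutions, then the XOR of two random variables of a uniform solution has high entropy. We first relate the number of solutions to the marginals of single variables. For $q\in[0,1/2]$ define
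\[A(q)=\sqrt{D\bigl((1-2q)^2\bigr)}=\Bigl(\sum_{j\ge1}c_j(1-2q)^{4j}\Bigr)^{1/2}.\]
Thus $1-A(q)^2$ is the entropy of a bit that equals $1$ with probability $2q(1-q)$. The function $A$ is convex, because it is the Euclidean norm of a sequence of nonnegative convex functions of $q$. By~\eqref{eq:series} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
D\bigl((1-2q)(1-2q')\bigr)\le A(q)A(q').
\end{equation}

The next lemma refines the satisfiability coding argument of~\cite{PPZ99} by using a biased code for each variable.

\begin{lemma}\label{lem:marginals}
Let $\psi$ be a satisfiable 3-CNF formula over $r$ variables, and let $x$ be a uniform solution. Let $q_v\le1/2$ be the probability of the less likely value of $x_v$. Then
\[\log|\Sol(\psi)|\le\sum_v\bigl(1.007-A(q_v)\bigr).\]
\end{lemma}

\begin{proof}
Call the two values of $x_v$ its \emph{minority} and \emph{majority} values, breaking a tie arbitrarily. Reveal the bits of $x$ in a uniformly random order that is independent of $x$. Say that $v$ is \emph{determined} if the earlier bits reduce some clause to a unit clause on $v$.

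Flipping $v$ is an injection. Hence the probability that $x_v$ has its majority value and that flipping $v$ gives a solution is at most $q_v$. So with probability at least $1-2q_v$, the bit $x_v$ has its majority value and flipping it falsifies a clause. Given such an $x$, the variable $v$ comes last in that clause with probability at least $1/3$, and then it is determined. Therefore
\[\Pr[x_v\text{ has its majority value and $v$ is not determined}]\le1-q_v-\frac{1-2q_v}3=\frac{2-q_v}3 .\]

Fix $s\in(0,1)$, and predict $x_v$ from the earlier bits as follows. If $v$ is determined, predict the implied value with certainty. Otherwise, give the minority value probability $s$. The conditional entropy of $x_v$, given the order and the earlier bits, is at most the expected logarithmic loss of this prediction. That loss is at most $\ell_s(q_v)$, where
\[\ell_s(q)=q\log\frac1s+\frac{2-q}3\log\frac1{1-s}.\]
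We may choose $s$ separately for each variable. By the chain rule, $\log|\Sol(\psi)|\le\sum_v\inf_s\ell_s(q_v)$.

It remains to find, for each $q\in[0,1/2]$, an $s$ with $A(q)+\ell_s(q)\le1.007$. For fixed $s$, the left side is convex in $q$. So on an interval $[a,b]$ it is enough to check the two endpoints. In the following table each term is rounded up, and every sum is at most $1.007$.
\begin{center}
\begin{tabular}{l|c|c|c}
$[a,b]$ & $s$ & $A(a)+\ell_s(a)$ & $A(b)+\ell_s(b)$\\ \hline
$[0,\ 0.01]$    & $0.007$ & $1.0000+0.0068$ & $0.9272+0.0784$\\
$[0.01,\ 0.03]$ & $0.028$ & $0.9272+0.0788$ & $0.8245+0.1817$\\
$[0.03,\ 0.07]$ & $1/16$  & $0.8245+0.1812$ & $0.6649+0.3400$\\
$[0.07,\ 0.2]$  & $1/7$   & $0.6649+0.3396$ & $0.3093+0.6950$\\
$[0.2,\ 0.4]$   & $1/3$   & $0.3093+0.6680$ & $0.0340+0.9460$\\
$[0.4,\ 0.5]$   & $1/2$   & $0.0340+0.9334$ & $0.0000+1.0000$
\end{tabular}
\end{center}
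The intervals cover $[0,1/2]$, which completes the proof.
\end{proof}

If the bits of $x$ were pairwise independent, we could combine Lemma~\ref{lem:marginals} with~\eqref{eq:cs} directly. In general, we first condition on a few bits to make a typical pair nearly independent. This is the correlation rounding argument of~\cite{BRS11,RT12}. The conditioning occurs only in the analysis.

\begin{lemma}\label{lem:pair}
There is an absolute integer constant $r_0\ge2$ with the following property. Let $\psi$ be a 3-CNF formula over $r$ variables with more than $2^{\rho r+r_0}$ solutions, and let $x$ be a uniform solution. For a uniformly random pair of distinct variables $u,v$,
\[\E_{u,v}\bigl[1-H(x_u\oplus x_v)\bigr]\le0.3858 .\]
\end{lemma}

\begin{proof}
We may let $u$ and $v$ be independent and uniform. Indeed, the quantity in brackets takes its maximum value $1$ when $u=v$, so this can only increase the expectation.

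Let $\zeta=5\cdot10^{-5}$, let $R$ be a large integer constant, and put $r_0=R+15$. For independent uniform variables $i_1,i_2,\dots$, the numbers $a_j=\E\,H(x_u\mid x_{i_1},\dots,x_{i_j})$ lie in $[0,1]$ and satisfy
\[a_j-a_{j+1}=\E\,I(x_u;x_v\mid x_{i_1},\dots,x_{i_j}).\]
One of the first $R$ differences is at most $1/R$. So there is a fixed set $W$ of fewer than $R$ variables with $\E_{u,v}I(x_u;x_v\mid x_W)\le1/R$.

Let $z$ be distributed as $x_W$, and let $q_v^z$ be the minority probability of $x_v$ given $x_W=z$. By Pinsker's and Jensen's inequalities, the expected $\ell_1$ distance between the conditional law of $(x_u,x_v)$ and the product of its marginals is at most $\sqrt{2/R}$. The entropy of the XOR is a bounded, uniformly continuous function of the law of the pair. We can therefore fix $R$, independently of $\psi$, so that passing to the product law changes the expected entropy by at most $\zeta$. Since conditioning does not increase entropy, \eqref{eq:cs} gives
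\begin{align*}
\E_{u,v}\bigl[1-H(x_u\oplus x_v)\bigr]
&\le\zeta+\E_z\,\E_{u,v}\,D\bigl((1-2q_u^z)(1-2q_v^z)\bigr)\\
&\le\zeta+\E_z\bigl(\E_vA(q_v^z)\bigr)^2 .
\end{align*}

The values $z$ of probability less than $2^{-r_0}$ have total probability at most $2^{R-r_0}<\zeta$, and for them we use $A\le1$. For any other $z$, the formula $\psi\wedge(x_W=z)$ is a 3-CNF formula over $r$ variables with at least $2^{\rho r}$ solutions. Lemma~\ref{lem:marginals} then gives $\E_vA(q_v^z)\le1.007-0.386=0.621$. The expectation in the statement is thus at most $0.621^2+2\zeta=0.385741$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
Take $r_0$ from Lemma~\ref{lem:pair}. Let $\mu_{uv}(b)$ be the fraction of solutions of $\psi$ with $x_u\oplus x_v=b$. Then $Z=2\mu_{uv}(b)$ for a uniform bit $b$, so $0\le Z\le2$ and $\E Z=1$.

Now draw $b$ from $\mu_{uv}$ instead, and put $X=\log(2\mu_{uv}(b))$. Then
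\[\E Z^{1+\lambda}=\E_{u,v}\sum_b\mu_{uv}(b)\,(2\mu_{uv}(b))^\lambda=\E\,2^{\lambda X}.\]
We have $X\le1$, and $\E X=\E_{u,v}[1-H(x_u\oplus x_v)]\le0.3858$ by Lemma~\ref{lem:pair}. Also $\E X^2\le2$, because $s\log^2(2s)\le1$ for $s\in(0,1]$ and $b$ takes two values. Using $e^y\le1+y+y^2$ for $y\le1$, we obtain
\[\E\,2^{\lambda X}\le1+0.3858\,\lambda\ln2+2\lambda^2\ln^22\le2^{(0.3858+2\lambda)\lambda}=2^{\rho\lambda}.\qedhere\]
\end{proof}

\begin{remark}
The constants $r_0$ and $1/\lambda$ are large, and we have not optimized them. They affect only the polynomial factor in Lemma~\ref{lem:coarse}. In its present form, Theorem~\ref{thm:three} is an asymptotic result.
\end{remark}

\section{Conclusion and Future Outlook}\label{sec:conclusion}

For every $k\ge3$, the solutions of a $k$-CNF formula can be counted approximately with the exponent of PPSZ. The algorithms construct a Bucketing sketch with an exponentially large bucket, fill it from a stream of clusters, and, for $k=3$, hash without increasing the width. Three questions remain.

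\begin{description}
\item[Space.] $\BoundedSAT$ stores the solutions it has seen. A small $F_0$ sketch could count them without this memory, but the search through a cluster also needs it. Can the same running times be achieved in polynomial space?

\item[Other Decision Algorithms.] Our proof uses the fact that PPSZ reaches each cluster. It does not use a decision algorithm as a black box. Do the optimal exponents for decision and approximate counting coincide for each fixed $k\ge3$? A first step would be to extend Lemma~\ref{lem:hit} to the refinements of~\cite{HKZZ19,Sch21}.

\item[Larger Domains.] Clusters and merges both make sense for constraint satisfaction problems over larger alphabets. It would be interesting to know for which domain sizes and arities the saving from a merge still exceeds its loss.
\end{description}

\end{document}
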